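\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbf M}
\newcommand{\F}{\mathbf F}
\newcommand{\HH}{\mathcal H}
\newcommand{\hB}{\hat{\mathcal B}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Integral cycles and the sharp norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whitney's sharp norm, the first of Harrison's norms $B^r$, is invariant under Hodge star but is weaker than the flat norm. We show that it still detects integer coefficients. A flat chain which is a sharp limit of integral cycles is an integral flat chain, with no bound assumed on the masses. Every integral cycle bounds an integral current carried by a set whose Hausdorff content is at most a constant times the sharp norm of the cycle. It follows that the sharp topology recovers the integral homology of a compact manifold, torsion included. Integrality and torsion are both lost in $B^r$ for $r\ge2$. Content cannot be replaced by area: we construct links in $\R^3$ of arbitrarily small sharp norm all of whose spanning soap films have area at least $1/400$.
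\end{abstract}

\maketitle

\section{Introduction}

A weaker norm on chains makes more operators continuous, but it also remembers less of the geometry. What geometric measure theory most needs it to remember is that a surface has integer multiplicity. This is the content of the closure theorem of Federer and Fleming \cite{FF}, on which their solution of Plateau's problem rests. Harrison \cite{Har} proposed to replace the flat norm, for which Hodge star is discontinuous, by a decreasing sequence of norms $B^1,B^2,\dots$ whose completions $\hB^r_k$ carry a full operator calculus. These are real vector spaces, and one must ask which of them can tell an integral cycle from a real one.

In this paper we show that the first can and the others cannot. We prove a closure theorem without mass bounds in the $B^1$ norm (Theorem \ref{thm:closure}) and a filling inequality (Theorem \ref{thm:content}), and deduce that the $B^1$ topology computes integral homology (Theorem \ref{thm:homology}). These results cannot be obtained by comparing $B^1$ with the flat norm, since Theorem \ref{thm:film} shows that $B^1$ does not control the area of a soap film.

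\subsection{Sharp and flat chains}

Whitney \cite{Whi} introduced two norms on chains. The flat norm is dual to forms $\omega$ with $\omega$ and $d\omega$ bounded. The sharp norm, which is equivalent to $B^1$, is dual to bounded Lipschitz forms. On $k$-cycles their homogeneous versions are the least mass of a real filling and
\[
|T|_\sharp=\sup\{T(\omega):|D\omega|\le1\}.
\]
The second quantity treats the coefficients of $T$ as unrelated signed measures. It is comparable to the sum of their Kantorovich transport norms, so it is insensitive to any permutation of the coefficients, and in particular to Hodge star. The two norms are inequivalent on real cycles, a phenomenon which goes back to Ornstein \cite{Orn} (see also Tak\'a\v c \cite{Tak}).

\subsection{Integer coefficients}

Federer and Fleming proved that a weak limit of integral currents is integral if the masses of the currents and of their boundaries stay bounded. Without mass bounds, Federer asked whether integral flat chains are closed for the \emph{real} flat norm. This was recently proved by Gennaioli, Marinucci, Rindler and Turnbull \cite{GMRT}. Building on work of R.~Young \cite{You}, they showed that the real and integral flat norms are equivalent on integral currents. Theirs is the closest result to ours that we know.

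Let $T_j$ be integral currents in a fixed ball and $T$ a flat chain. We prove
\begin{equation}\label{eq:intro1}
\|T_j-T\|_{B^1}+\|\p T_j-\p T\|_{B^1}\to0\quad\Longrightarrow\quad T\text{ is an integral flat chain.}
\end{equation}
Both weak convergence with bounded masses and flat convergence imply the hypothesis, so \eqref{eq:intro1} extends both closure theorems. The last step of its proof uses them. The new step is a weak type estimate for the intersection numbers of a cycle with the translates of an $(n-k)$-cell $D$:
\begin{equation}\label{eq:intro2}
\big|\{a\in\R^n:|T\cdot(D+a)|>\lambda\}\big|\le\frac C\lambda\,\HH^{n-k-1}(\p D)\,|T|_\sharp .
\end{equation}
It comes from Cartan's formula and the Calder\'on--Zygmund theorem. It gives only convergence in measure, but that is enough to preserve integer values.\footnote{The use of a weak type bound in place of a false $L^1$ bound is familiar from De Philippis and Rindler \cite{DPR}, where positivity plays the part that integrality plays here.}

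\subsection{Spanning sets}

We show that an integral $k$-cycle $T$ bounds an integral current carried by a set $E$ with
\begin{equation}\label{eq:intro3}
\HH^{k+1}_\infty(E)\le C|T|_\sharp,\qquad \sup_{x\in E}\dist(x,\supp T)\le C|T|_\sharp^{1/(k+1)},
\end{equation}
where $\HH^{k+1}_\infty$ is Hausdorff content. The second estimate bounds the filling radius of Gromov \cite{Gro}. For other filling inequalities involving content see \cite{LLNR}. In a compact manifold, \eqref{eq:intro3} implies that two integral cycles which nearly agree on all Lipschitz forms of norm one are homologous over $\Z$, and not just over $\R$.

\begin{remarks}\mbox{}
\begin{itemize}
\item Lipschitz forms are the borderline case. Integrality is lost if one tests only against a family of forms with bounded equicontinuous derivatives (Proposition \ref{prop:dense}).
\item The sharp closure of the integral cycles contains cycles which are not flat (Corollary \ref{cor:nonflat}). We do not have an intrinsic description of these, and we do not solve Plateau's problem for them.
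\item For curves in a lattice of mesh $1/L$ in a fixed cube, the largest ratio of spanning area to sharp norm lies between $c\log L/\log\log L$ and $C\log L$ (\S\ref{sub:lattice}). We have not closed this gap.
\end{itemize}
\end{remarks}

\section{The $B^1$ norm on cycles}

\subsection{Definitions}

All currents are in $\R^n$ and have compact support. We follow \cite{Fed} for normal and integral currents, flat chains, integral flat chains, mass $\M$ and the flat norm $\F$. Flat chains have real coefficients unless they are called integral. A \emph{cycle} is a current with $\p T=0$; in dimension zero we require $T(1)=0$. Thus a cycle vanishes on constant forms. The letters $C,c$ denote positive constants depending only on $n$, and $|E|$ is Lebesgue measure.

\begin{defn}
For a $k$-current $T$ and $r\ge1$, let
\[
\|T\|_{B^r}=\sup\{T(\omega):|D^j\omega|\le1,\ 0\le j\le r\},\qquad |T|_\sharp=\sup\{T(\omega):|D\omega|\le1\}.
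\]
Here $\omega$ runs over smooth $k$-forms, and $|D^j\omega|$ is the Euclidean norm of the $j$-th derivatives of the coefficients.
\end{defn}

Up to equivalence of norms, Harrison's space $\hB^r_k$ is the completion in $\|\cdot\|_{B^r}$ of the Dirac chains, that is, of finite sums of $k$-vectors placed at points \cite[\S2]{Har}. It contains all flat $k$-chains.

Let $\kappa T$ be the cone over $T$ from the origin:
\[
\kappa T(\omega)=T(h\omega),\qquad h\omega(x)=\int_0^1t^k\,i_x\big(\omega(tx)\big)\,dt.
\]
Then $\p\kappa T=T$ for cycles. The operator $\kappa$ preserves each of the four classes of currents named above, and takes integrable multivector fields to integrable multivector fields. The formula for $h$ shows that $\kappa$ is $B^1$-bounded on currents supported in a fixed ball.

\begin{lem}\label{lem:basic}\mbox{}
\begin{enumerate}
\item[(a)] $|\p S|_\sharp\le C\,\M(S)$.
\item[(b)] If $T$ is a cycle in a ball of radius $R$, then $\|T\|_{B^1}\le|T|_\sharp\le C(1+R)\|T\|_{B^1}$.
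\item[(c)] Every flat $k$-cycle is the boundary of a compactly supported integrable $(k+1)$-vector field.
\end{enumerate}
\end{lem}

\begin{proof}
(a): We have $|d\omega|\le C|D\omega|$. (b): Subtract from $\omega$ its value at the center of the ball, and multiply by a cutoff at scale $1+R$. (c): By \cite[4.1.18]{Fed}, $T=A+\p S$ with $A$ and $S$ compactly supported and integrable. Then $A$ is a cycle, and $T=\p(\kappa A+S)$.
\end{proof}

\subsection{A cycle as a divergence}

\begin{lem}\label{lem:rep}
If $T$ is a cycle with $|T|_\sharp<\infty$, there is a compactly supported vector measure $\mu$ such that $|\mu|(\R^n)\le C|T|_\sharp$ and
\[
T(\omega)=\int D\omega\cdot d\mu\qquad\text{for all smooth }\omega.
\]
\end{lem}

\begin{proof}
Let $K$ be a closed ball with $\supp T$ in its interior. Compose the coefficients of $\omega$ with the nearest point projection onto $K$, and mollify. The resulting forms have derivatives bounded by $C\sup_K|D\omega|$ and converge smoothly to $\omega$ near $\supp T$. Hence $|T(\omega)|\le C|T|_\sharp\sup_K|D\omega|$. Apply the Hahn--Banach and Riesz theorems.
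\end{proof}

\section{Intersection functions}

\subsection{Intersection with a moving cell}

Let $D$ be an oriented convex $(n-k)$-cell, and $\nu_D$ the unit simple $k$-covector normal to it. Signs are chosen so that an oriented $k$-plane crosses $D$ positively when $\nu_D$ is positive on it. For $\phi\in C^\infty_c(\R^n)$ put
\[
\omega_\phi(x)=\Big(\int_D\phi(x-y)\,d\HH^{n-k}(y)\Big)\,\nu_D.
\]
Only derivatives tangent to $D$ contribute to $d\omega_\phi$. If $\mathbf n$ is the outer conormal of $\p D$, the divergence theorem in $D$ gives
\begin{equation}\label{eq:domega}
d\omega_\phi(x)=-\int_{\p D}\phi(x-y)\;\mathbf n(y)^\flat\wedge\nu_D\;d\HH^{n-k-1}(y).
\end{equation}
When $k=n$, the cell is a point and both sides vanish.

\begin{defn}
The \emph{intersection function} of a $k$-current $T$ with $D$ is the distribution $u^T_D(\phi)=T(\omega_\phi)$.
\end{defn}

\begin{lem}\label{lem:u}
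Let $T$ be a flat $k$-chain.
\begin{enumerate}
\item[(a)] $u^T_D$ is an integrable function of compact support. It satisfies $\|u^T_D\|_1\le\HH^{n-k}(D)\M(T)$ and $\|u^T_D\|_1\le C_D\F(T)$, where $C_D$ depends on $D$.
\item[(b)] If $T$ is polyhedral, then $u^T_D(a)$ is the intersection number $T\cdot(D+a)$ for almost every $a$.
\item[(c)] If $T$ is an integral current, then $u^T_D$ has integer values almost everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q$ be a $k$-cell with unit $k$-vector $\tau$. The map $(x,y)\mapsto x-y$ on $Q\times D$ has Jacobian $|\nu_D(\tau)|$, and (b) follows by change of variables. The two estimates in (a) follow from the formulas for $\omega_\phi$ and $d\omega_\phi$. Integrability for general $T$, and (c), follow by approximation in the flat norm with real or integer polyhedral chains.
\end{proof}

\subsection{The weak type inequality}

\begin{thm}[Intersection inequality]\label{thm:weak}
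Let $T$ be a flat $k$-cycle, $0\le k\le n-1$. For every convex $(n-k)$-cell $D$ and every $\lambda>0$,
\[
|\{|u^T_D|>\lambda\}|\le\frac C\lambda\,\HH^{n-k-1}(\p D)\,|T|_\sharp.
\]
\end{thm}

\begin{proof}
Write $u=u^T_D$. Since $T$ is a cycle, Cartan's formula gives
\[
u(\p_i\phi)=T(L_{e_i}\omega_\phi)=T(i_{e_i}d\omega_\phi).
\]
Take $\mu$ from Lemma \ref{lem:rep} and insert \eqref{eq:domega}. We obtain
\[
u(\p_i\phi)=\sum_j\int\!\!\int_{\p D}(\p_j\phi)(x-y)\,g_{ij}(x,y)\,d\HH^{n-k-1}(y)\,d|\mu|(x)=\sum_j\int\p_j\phi\,d\sigma_{ij}.
\]
Here the functions $g_{ij}$ are independent of $\phi$ and bounded by $C$, and $\sigma=(\sigma_{ij})$ is a compactly supported matrix of measures with
\begin{equation}\label{eq:sigma}
|\sigma|(E)\le C\int_{\p D}|\mu|(E+y)\,d\HH^{n-k-1}(y).
\end{equation}
Therefore $\Delta u=\sum\p_i\p_j\sigma_{ij}$. Let $u^\eta$ and $\sigma^\eta$ be mollifications at scale $\eta$. They are smooth with compact support, so the Fourier transform gives
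\begin{equation}\label{eq:riesz}
u^\eta=-\sum_{i,j}R_iR_j\,\sigma^\eta_{ij},
\end{equation}
where the $R_i$ are the Riesz transforms. Each $R_iR_j$ is of weak type $(1,1)$, and its kernel is bounded by $C|x|^{-n}$ away from the origin \cite[Ch.~II, III]{Ste}. Thus $|\{|u^\eta|>\lambda\}|\le C|\sigma|(\R^n)/\lambda$. Let $\eta\to0$, and use Fatou's lemma and \eqref{eq:sigma}.
\end{proof}

For integral cycles there is a local version.

\begin{cor}\label{cor:local}
There is $\delta_0(n)>0$ with the following property. Let $T$ be an integral $k$-cycle, $k\le n-2$, and let $\mu$ be as in Lemma \ref{lem:rep}. Suppose $\delta\le\delta_0$ and
\[
|\mu|(B(x,r))\le\delta r^{k+1}\qquad\text{for all }r\ge t.
\]
Then for every $(n-k)$-simplex $D\subset B(0,t)$,
\[
|\{a\in B(x,t):u^T_D(a)\ne0\}|\le C\delta t^n.
\]
\end{cor}

\begin{proof}
By \eqref{eq:sigma}, $|\sigma|(B(x,r))\le C\delta t^{n-k-1}r^{k+1}$ for $r\ge t$. Split $\sigma$ into its parts inside and outside $B(x,2t)$, and take $\eta<t/2$. On $B(x,t)$ the outer part contributes to \eqref{eq:riesz} at most
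\[
C\int_{|y-x|\ge2t}\frac{d|\sigma|(y)}{|y-x|^n}\le C\delta\sum_{j\ge1}2^{-j(n-k-1)}\le\frac14,
\]
if $\delta_0$ is small. The contribution of the inner part exceeds $1/4$ on a set of measure at most $C|\sigma|(B(x,2t))\le C\delta t^n$. Let $\eta\to0$, and recall that an integer of absolute value at most $1/2$ is zero.
\end{proof}

\section{Limits of integral currents}

\subsection{Cubical approximation}

A flat cycle can be rebuilt from its intersection functions. For a $k$-face $Q$ of the cubical grid with vertices $\e\Z^n$, let $Q^*$ be the perpendicular $(n-k)$-cube with the same center and side, oriented so that $Q\cdot Q^*=1$. For a flat $k$-chain $T$ and almost every $a\in[0,\e)^n$ define the polyhedral chain
\[
P^\e_aT=\sum_Qu^T_{Q^*}(a)\,(Q+a).
\]
It is supported within $C\e$ of $\supp T$. Let $\mathbb E$ denote the average over $a\in[0,\e)^n$. Since $u^T_{D+z}(a)=u^T_D(a+z)$, Lemma \ref{lem:u}(a) gives
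\begin{equation}\label{eq:avg}
\mathbb E\,\M(P^\e_aT)\le C\,\M(T).
\end{equation}
The next lemma is a case of White's deformation theorem \cite{Wh}. We include the short proof.

\begin{lem}\label{lem:deform}
If $T$ is a flat cycle, then $P^\e_aT$ is a cycle for almost every $a$, and $\mathbb E\,\F(P^\e_aT-T)\to0$ as $\e\to0$.
\end{lem}

\begin{proof}
For a smooth multivector field, the coefficient of $Q+a$ is the flux of the field through $Q^*+a$. The faces of $Q^*$ are the duals of the $(k+1)$-cubes containing $Q$. So Stokes' theorem gives $P^\e_a\p S=\p P^\e_aS$ for smooth $S$. By Lemma \ref{lem:u}(a) the identity extends to integrable $S$, for almost every $a$.

Given $\eta>0$, use Lemma \ref{lem:basic}(c) to write $T=\p S_1+\p S_2$, with $S_1$ smooth, $S_2$ integrable and $\M(S_2)<\eta$. The cycles $P^\e_a\p S_1$ have bounded masses and supports. Their values on a smooth form are Riemann sums, so they converge weakly to $\p S_1$ as $\e\to0$, however $a$ is chosen. By compactness of normal currents \cite[4.2.17]{Fed} they converge in the flat norm, uniformly in $a$. Finally, \eqref{eq:avg} gives
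\[
\mathbb E\,\F(P^\e_a\p S_2-\p S_2)\le\mathbb E\,\M(P^\e_aS_2-S_2)\le C\eta. \qedhere
\]
\end{proof}

\subsection{The closure theorem}

We use the following result of \cite[Theorem 1.1 and Corollary 1.2]{GMRT}. For an integral boundary, the least mass of an integral filling is at most $C$ times the least mass of a normal filling. For an integral current, the flat norm computed with integral currents is at most $C$ times the flat norm computed with normal currents.

\begin{thm}[Closure theorem in the $B^1$ norm]\label{thm:closure}
Let $1\le k\le n$. Suppose $T_j$ are integral $k$-currents supported in a fixed ball, $T$ is a flat $k$-chain, and
\[
\|T_j-T\|_{B^1}+\|\p T_j-\p T\|_{B^1}\to0.
\]
Then $T$ is an integral flat chain. If $T$ is normal, it is an integral current.
\end{thm}

\begin{proof}
First suppose that $T_j$ and $T$ are cycles, of any dimension from $0$ to $n-1$. By Lemma \ref{lem:basic}(b), $|T_j-T|_\sharp\to0$. Theorem \ref{thm:weak}, applied to the flat cycles $T_j-T$, shows that $u^{T_j}_D\to u^T_D$ in measure for every cell $D$. By Lemma \ref{lem:u}(c), $u^T_D$ has integer values almost everywhere. So for each $\e$ and almost every $a$, the cycle $P^\e_aT$ has integer coefficients.

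By Lemma \ref{lem:deform}, a sequence of these cycles converges to $T$ in the real flat norm. By \cite{GMRT} it is Cauchy in the integral flat norm. The chains which realize this can be retracted into a fixed ball, so $T$ is an integral flat chain. If $\M(T)<\infty$, then \eqref{eq:avg} and Markov's inequality allow us to choose the sequence with bounded masses. In that case $T$ is an integral current by \cite[4.2.16]{Fed}, and \cite{GMRT} is not needed.

In general, apply this to the cycles $\p T_j\to\p T$ and
\[
T_j-\kappa\p T_j\to T-\kappa\p T.
\]
Both sequences converge in $B^1$, and the second is identically zero if $k=n$. Now write $T=(T-\kappa\p T)+\kappa\p T$.
\end{proof}

\subsection{The $B^r$ norms for $r\ge2$}

The approximation of a Dirac chain by small cubes, used in \cite[\S2]{Har}, can be carried out with integer weights.

\begin{prop}\label{prop:dense}
Let $S$ be a $(k+1)$-current of finite mass and $V$ a neighborhood of its support. There are integer polyhedral chains $S_j$ in $V$ which converge to $S$ uniformly on every bounded equicontinuous family of forms. In particular
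\[
\|S_j-S\|_{B^1}\to0\quad\text{and}\quad\|\p S_j-\p S\|_{B^2}\to0.
\]
\end{prop}

\begin{proof}
Partition $\supp S$ into finitely many Borel sets of diameter less than $1/j$, and concentrate each coefficient of $S$ on each set at one point $p$ of the set. Replace each resulting term $(p;b\,e_I)$, $b\neq0$, by $\pm N$ times a cube centered at $p$, of direction $e_I$ and volume $|b|/N$. Take the integer $N$ so large that the cube lies in $V$ and has diameter less than $1/j$. The total error on a form is at most $C\M(S)$ times its modulus of continuity at scale $2/j$.
\end{proof}

Every real cycle of finite mass is therefore a $B^2$ limit of integral cycles, so Theorem \ref{thm:closure} fails in $B^r$ for all $r\ge2$. The proposition also shows that the hypothesis on $\p T_j$ cannot be dropped.

\section{Spanning sets and soap films}

\subsection{A filling inequality for Hausdorff content}

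Let $\HH^d_\infty(E)$ be the infimum of $\sum r_i^d$ over all countable covers of $E$ by balls of radii $r_i$.

\begin{thm}[Filling inequality]\label{thm:content}
Let $T$ be an integral $k$-cycle in $\R^n$, $0\le k\le n-1$. There is an integral current $S$ with $\p S=T$ such that
\begin{enumerate}
\item[(a)] the mass of $S$ is concentrated on a set $E$ with $\HH^{k+1}_\infty(E)\le C|T|_\sharp$;
\item[(b)] $\supp S$ lies within distance $C|T|_\sharp^{1/(k+1)}$ of $\supp T$.
\end{enumerate}
\end{thm}

Away from a set of small content, Corollary \ref{cor:local} says that a randomly placed simplex of any size probably has intersection number zero with $T$. We shall make this happen at all places and scales at once, and then apply duality. We use the Lov\'asz local lemma \cite[Ch.~5]{AS}: if each of finitely many events has probability at most $q$ and is independent of the family of all but at most $d$ of the others, and if $eq(d+1)\le1$, then with positive probability none occurs.

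\begin{proof}
\emph{Step 1: Reductions.} Assume $T\ne0$ and let $m=|T|_\sharp$. By the deformation theorem \cite[4.2.9]{Fed}, $T=P+\p S_0$, where $P$ is an integer polyhedral cycle, $S_0$ is integral with $\M(S_0)\le m$, and both are supported within $m^{1/(k+1)}$ of $\supp T$. Then $S_0$ is carried by a set of $\HH^{k+1}$ measure at most $m$, and $|P|_\sharp\le Cm$. So we may assume that $T$ is polyhedral. If $k=n-1$, regard $T$ as a cycle in $\R^{n+1}$, which does not increase $|T|_\sharp$, and project the filling back to $\R^n$. So we may also assume $k\le n-2$.

\emph{Step 2: The spanning set.} Take $\mu$ from Lemma \ref{lem:rep}, and let $\delta=\delta(n)\le\delta_0$ be a constant to be fixed in Step 4. Call an open ball $B(x,r)$ \emph{heavy} if $|\mu|(B(x,r))>\delta r^{k+1}$. Heavy balls have radius less than
\[
r_0=\big(|\mu|(\R^n)/\delta\big)^{1/(k+1)}.
\]
By the $5r$ covering lemma, their union $U_1$ has content at most $5^{k+1}|\mu|(\R^n)/\delta$. Let $U_2$ be an open neighborhood of the $k$-dimensional polyhedron $\supp T$ with $\HH^{k+1}_\infty(U_2)\le|T|_\sharp$. Put
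\[
U=(U_1\cup U_2)\cap\{x:\dist(x,\supp T)<r_0\}.
\]
This is a bounded open neighborhood of $\supp T$. It suffices to prove that $T$ is zero in $H_k(U;\Z)$, for then it bounds an integer polyhedral chain in $U$.

\emph{Step 3: A complex of all scales.} Let $X$ be a closed cube containing $\overline U$ in its interior, and let $F=X\setminus U$. Write $\ell_j$ for the side of the dyadic subcubes of $X$ of generation $j$. Put $\Lambda=2(\sqrt n+3)$, and choose $J$ with $\Lambda\ell_J<\dist(F,\supp T)$.

To each closed dyadic cube $Q$ of generation $j\le J$ associate the box $Q\times[\ell_j,2\ell_j]$. These boxes tile
\[
W=X\times[\ell_J,2\ell_0].
\]
Triangulate $W$ so that each box is a subcomplex with at most $C$ simplices. To do so, subdivide the bottom of each box by the tops of its children, and then cone from the centers of faces in order of increasing dimension. Each simplex shares a vertex with at most $d=d(n)$ others.

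Let $Y$ be the union of the boxes whose cubes meet $F$. If a cube meets $F$, so does its parent. Thus $Y$, like $W$, deformation retracts vertically onto $X\times\{2\ell_0\}$, and
\begin{equation}\label{eq:acyclic}
H^*(W,Y;\Z)=0.
\end{equation}

\emph{Step 4: A random map.} Send each vertex $v=(y,s)$ of $W$ to $f(v)=y+s\xi_v$, where the $\xi_v$ are independent and uniformly distributed in the unit ball of $\R^n$. Extend $f$ affinely over simplices. Then $|f(y,s)-y|\le s$ on all of $W$. Almost surely $f$ is in general position with respect to $T$. In particular, the image of the $(n-k-1)$-skeleton misses $\supp T$. The formula
\[
\gamma(\Sigma)=T\cdot f(\Sigma)
\]
then defines an integer cochain on the $(n-k)$-simplices $\Sigma$ of $W$. It is a cocycle because $T$ is a cycle.

Let $\Sigma$ be an $(n-k)$-simplex of $Y$. It lies in the box over a cube of some side $\ell$ which contains a point $x\in F$. Put $t=\Lambda\ell$, so that $f(\Sigma)\subset B(x,t/2)$. We claim that
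\begin{equation}\label{eq:prob}
\operatorname{Prob}\{\gamma(\Sigma)\ne0\}\le C\delta.
\end{equation}
If $x\in U_1$ and $t<r_0$, then $\dist(x,\supp T)\ge r_0$ since $x\notin U$, and so $\gamma(\Sigma)=0$. Otherwise no ball $B(x,r)$ with $r\ge t$ is heavy, and Corollary \ref{cor:local} applies. Let $v_0,\dots,v_{n-k}$ be the vertices of $\Sigma$. Write $f(\Sigma)=D+a$, where $a=f(v_0)$ and $D$ has vertices $0$ and $q_i=f(v_i)-f(v_0)$. The joint density of $(a,q_1,\dots,q_{n-k})$ is at most $Ct^{-n(n-k+1)}$, and vanishes unless $a\in B(x,t)$ and $D\subset B(0,t)$. Integrating first in $a$, with Lemma \ref{lem:u}(b) and Corollary \ref{cor:local}, gives \eqref{eq:prob}.

The event $\gamma(\Sigma)\ne0$ depends only on the $\xi_v$ at the vertices of $\Sigma$. Fix $\delta$ so that $eC\delta(d+1)\le1$. By the local lemma we can choose $f$, in general position, so that $\gamma$ vanishes on $Y$. By \eqref{eq:acyclic}, $\gamma$ is then the coboundary of an integer cochain which vanishes on $Y$.

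\emph{Step 5: Duality.} Identify $X$ with the bottom $X\times\{\ell_J\}$ of $W$, and let $N=X\cap Y$. This is the union of the cubes of generation $J$ which meet $F$. It contains $F$, and hence $\p X$. By Step 4, the restriction of $\gamma$ is zero in $H^{n-k}(X,N;\Z)$.

Let $\theta\in H^{n-k}(\R^n,\R^n\setminus\supp T;\Z)$ be the class dual to $T$. By the choice of $J$, the inclusion $\iota$ and the restriction of $f$ are homotopic along straight lines as maps of pairs
\[
(X,N)\to(\R^n,\R^n\setminus\supp T).
\]
Up to sign, the simplicial cocycle representing $f^*\theta$ is $\gamma$. Hence $\iota^*\theta=0$. Under Poincar\'e--Lefschetz duality $H^{n-k}(X,N;\Z)\cong H_k(X\setminus N;\Z)$, the class $\iota^*\theta$ corresponds to the class of $T$. So $T$ bounds in $X\setminus N\subset U$.
\end{proof}

\subsection{The sharp norm does not control area}\label{sub:film}

Let $\Gamma$ be a link in $\R^3$. Following Harrison and Pugh \cite{HP}, call a simple closed curve in $\R^3\setminus\Gamma$ a \emph{simple link} if it has linking number $\pm1$ with one component of $\Gamma$ and $0$ with the others. A set \emph{spans} $\Gamma$ if it meets every simple link. This notion allows nonorientable films and triple junctions, and area is counted without multiplicity.

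\begin{thm}\label{thm:film}
For every even $N\ge12$ there is an oriented link $\Gamma_N\subset(-1,2)^3$, consisting of finitely many disjoint rectangles of multiplicity one, such that
\begin{enumerate}
\item[(a)] $|\Gamma_N|_\sharp\le4/N$;
\item[(b)] every set which spans $\Gamma_N$ has $\HH^2$ measure at least $1/400$;
\item[(c)] there is a smooth closed $2$-form $\beta$ supported in $(-1,2)^3$, with $|\beta|\le1$, such that $S(\beta)\ge c$ whenever $\p S=\Gamma_N$.
\end{enumerate}
\end{thm}

We repeatedly cut a surface into strips and pull them apart, alternating the direction of the cuts. Opening holes at many scales is also the mechanism of the non-flat metric currents of \cite{ABMT}. Here the cancellation comes instead from taking an alternating sum of all the stages.

\begin{proof}
A \emph{plate of generation $j$} will be a closed horizontal rectangle of length $N^{-j}$ and width $N^{-j-1}$, oriented by $dx\wedge dy$. Generation $0$ consists of $[0,1]\times[0,1/N]\times\{0\}$. To obtain the children of a plate of generation $j$, cut it across its long direction into $N^2$ strips of width $N^{-j-2}$. Then translate the strips vertically by $-N^{-j-2}$ and $+N^{-j-2}$ alternately. The long sides are parallel to the $x$-axis in even generations, and to the $y$-axis in odd ones. Let $S_j$ be the sum of the plates of generation $j$. It has area $1/N$. Define
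\[
\Gamma_N=\sum_{j=0}^{N-1}(-1)^j\,\p S_j.
\]

For a plate $R$ of width $w$, let $K(R)$ be its closed neighborhood of radius $w/10$ in the maximum norm. Since $N\ge11$, the sets $K(R')$ of the children $R'$ of $R$ lie in $K(R)$. They are disjoint from each other and from $R$. Hence all the plates are disjoint, and $\Gamma_N$ is a link.

(a): Let $\omega=\omega_1dx+\omega_2dy+\omega_3dz$ with $|D\omega|\le1$. Then $\p S_j(\omega)=A_j-B_j$, where
\[
A_j=\int_{S_j}\p_x\omega_2,\qquad B_j=\int_{S_j}\p_y\omega_1.
\]
Suppose $j$ is even, and put $u=N^{-j-2}$. The strips cut from generation $j$ are long in the $y$-direction. The integral of $\p_y\omega_1$ over a strip is the difference of the integrals of $\omega_1$ over its two short ends. Translating the strip by $u$ changes it by at most $2u^2$, which is $2/N$ times the area of the strip. Therefore $|B_{j+1}-B_j|\le2/N^2$ for even $j$. In the same way $|A_{j+1}-A_j|\le2/N^2$ for odd $j$. Pairing consecutive terms, we get
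\[
\Big|\sum(-1)^jB_j\Big|\le\frac1N,\qquad\Big|\sum(-1)^jA_j\Big|\le|A_0|+|A_{N-1}|+\frac1N\le\frac3N.
\]

(b): Let $R$ be a plate of length $\ell$ and width $w$, and put $u=w/N$. Choose coordinates $(t,v,z)$ in which $R=[0,\ell]\times[0,w]\times\{0\}$. We may suppose that the lowered children are centered at $t_i=(2i+\frac12)u$ and the raised children at $t_i+u$, for $0\le i<N^2/2$. Let $\psi(z)$ equal $0$ for $z\ge u/2$, equal $u$ for $z\le-u/2$, and be affine in between. Put
\[
\Phi_R(t,v,z)=\big(t-\psi(z),\ \max(|v|,|z|)\big),\qquad
E_R=\bigcup_i\Big(t_i-\frac u{10},\,t_i+\frac u{10}\Big)\times\Big(0,\frac w{10}\Big).
\]
The map $\Phi_R$ is $2$-Lipschitz, and $|E_R|=\ell w/100$.

For $(\tau,\lambda)\in E_R$, the fiber $\Phi_R^{-1}(\tau,\lambda)$ is a simple closed polygon in $K(R)$. It crosses $R$ exactly once, transversally, at $v=\lambda$, $z=0$. Where $z\ge u/2$ it has $t=\tau$, which is at least $0.4u$ from the $t$-interval of every raised child. Where $z\le-u/2$ it has $t=\tau+u$, which is at least $0.4u$ from the $t$-interval of every lowered child. So it misses $K(R')$ for every child $R'$.

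It follows that the open sets $\Omega_R=\Phi_R^{-1}(E_R)$ are pairwise disjoint, and that $\Omega_R$ meets no plate but $R$. Each fiber in $\Omega_R$ is therefore a simple link of $\Gamma_N$. If $X$ spans $\Gamma_N$, then $\Phi_R(X\cap\Omega_R)=E_R$. The plates of the $N$ generations have total area $1$, so
\[
\HH^2(X)\ge\sum_R\HH^2(X\cap\Omega_R)\ge\frac14\sum_R|E_R|=\frac1{400}.
\]

(c): Choose $g_R\in C^\infty_c(E_R)$ with $0\le g_R\le1$ and $\int g_R\ge|E_R|/2$. The form $\Phi_R^*(g_R\,d\tau\wedge d\lambda)$ is bounded by $4$, is closed as a distribution, and has compact support in $\Omega_R$. Its integral over any small translate of $R$ is $\pm\int g_R$. So a small mollification $\beta_R$ is smooth, closed, supported in $\Omega_R$, and has this integral over $R$. With suitable signs, $\beta=\frac14\sum\pm\beta_R$ satisfies $\sum(-1)^jS_j(\beta)\ge1/800$. Since $\beta$ is exact, $S(\beta)$ depends only on $\p S$.
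\end{proof}

\begin{cor}\label{cor:nonflat}
There is a compactly supported $1$-cycle in $\R^3$ which is a $B^1$ limit of integral cycles and is not a flat chain.
\end{cor}

\begin{proof}
Since $\sum i^{-3/2}<\infty$, disjoint cubes of side $3i^{-1/2}$ can be packed into a bounded set. In the $i$-th cube place a copy $T_i$ of $\Gamma_{2^{i+3}}$, scaled by $i^{-1/2}$. Then $T=\sum T_i$ converges in $B^1$. Let $\beta_i=d\alpha_i$ be the corresponding closed forms, with $|\beta_i|\le1$. Their supports lie in the respective cubes, so $T(\alpha_i)=T_i(\alpha_i)\ge c/i$. If $T=\p S$, it follows that $\M(S)\ge c\sum1/i=\infty$. By Lemma \ref{lem:basic}(c), $T$ is not flat.
\end{proof}

\subsection{Lattice cycles}\label{sub:lattice}

The link $\Gamma_N$ lies in the edges of the cubical lattice of mesh $1/L$ with $L=N^N$. Its ratio of spanning area to sharp norm is thus at least $c\log L/\log\log L$. This is close to the largest possible.

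\begin{prop}
Let $L\ge2$, and let $T$ be an integer $k$-cycle of the cubical lattice of mesh $1/L$, supported in $[-1,2]^n$. Then $T$ bounds an integral current of mass at most $C|T|_\sharp\log L$.
\end{prop}

\begin{proof}
Test $T$ against a sum of disjoint bumps at the centers of the $k$-faces, with the signs of its coefficients. This gives $\M(T)\le CL|T|_\sharp$. Let $\rho$ be a mollifier and $T_t=T*\rho_t$. By Cartan's formula $\frac d{dt}T_t=\p S_t$, where
\[
S_t(\omega)=T\Big(\int\rho(v)\,(i_v\omega)(\cdot+tv)\,dv\Big).
\]
The form in parentheses is bounded by $C\sup|\omega|$, and its derivative by $C\sup|\omega|/t$. Hence $\M(S_t)\le C|T|_\sharp\min(L,1/t)$. Likewise $\M(T_1)\le C|T|_\sharp$. The normal current $\kappa T_1-\int_0^1S_t\,dt$ therefore fills $T$ with mass at most $C|T|_\sharp\log L$. Now apply \cite{GMRT}.
\end{proof}

\section{Integral cycles in manifolds}

\subsection{Homology}

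Let $M$ be a closed smooth manifold embedded in $\R^n$, and let $k\ge1$. Write $Z^r_k(M)$ for the closure in $\hB^r_k(\R^n)$ of the group of integral $k$-cycles supported in $M$. Recall that the integral and the normal currents in $M$ compute $H_*(M;\Z)$ and $H_*(M;\R)$, respectively \cite{FF}.

\begin{thm}\label{thm:homology}
The homology class of an integral cycle induces isomorphisms
\[
\{\text{connected components of }Z^r_k(M)\}\;\cong\;
\begin{cases}H_k(M;\Z),&r=1,\\ H_k(M;\Z)/\text{torsion},&r\ge2.\end{cases}
\]
Moreover, there is $\e_M>0$ such that integral cycles $T,T'$ in $M$ with $\|T-T'\|_{B^1}<\e_M$ are homologous in $M$ over $\Z$.
\end{thm}

\begin{proof}
Let $\pi$ be a smooth retraction of a tubular neighborhood onto $M$. If $\|T-T'\|_{B^1}$ is small, Lemma \ref{lem:basic}(b) and Theorem \ref{thm:content}(b) give an integral current $S$ in this neighborhood with $\p S=T-T'$. Then $\p\pi_*S=T-T'$, which proves the last assertion.

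The homology class therefore extends to a locally constant homomorphism of $Z^1_k(M)$ onto $H_k(M;\Z)$. Its kernel is the closure of the integral boundaries in $M$, and we must show that this is connected. Let $S$ be an integral current in $M$. Its mass measure has no atoms, so for almost every linear function $\varphi$ it gives measure zero to every level set of $\varphi$. The path $t\mapsto\p(S\llcorner\{\varphi<t\})$ is then continuous in the flat norm, and so in $B^1$. It joins $0$ to $\p S$, and consists of integral boundaries for almost every $t$. So the kernel is the closure of a connected set.

Now let $r\ge2$. Pairing with closed forms of $M$, pulled back by $\pi$ and cut off, shows that the real homology class is continuous in $B^r$. It maps $Z^r_k(M)$ onto the lattice $H_k(M;\Z)/\text{torsion}$, and so is locally constant. Let $\mathcal V$ be the vector space of boundaries of normal $(k+1)$-currents in $M$. The kernel is contained in the closure of $\mathcal V$. Conversely, given $\p S\in\mathcal V$, take $S_j$ from Proposition \ref{prop:dense} inside a smaller tubular neighborhood. Pushforward by a smooth map is continuous in $B^2$, so the integral boundaries $\p\pi_*S_j$ converge in $B^2$ to $\pi_*\p S=\p S$. The kernel is thus the closure of $\mathcal V$, which is connected.
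\end{proof}

\begin{example}
In $\R P^3$, the integral $1$-cycles which represent the generator of $H_1=\Z/2$ annihilate all closed forms, and their $B^2$ norms have infimum zero. Their $B^1$ norms are bounded below by a positive constant.
\end{example}

\begin{thebibliography}{ABMT}

\bibitem[ABMT]{ABMT} G.~Alberti, M.~Bellettini, A.~Marchese and J.~Tak\'a\v c, \emph{Non-flat metric currents in Euclidean spaces}, arXiv:2612.13549.

\bibitem[AS]{AS} N.~Alon and J.~Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem[DPR]{DPR} G.~De Philippis and F.~Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. \textbf{184} (2016), 1017--1039.

\bibitem[Fed]{Fed} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[FF]{FF} H.~Federer and W.~Fleming, \emph{Normal and integral currents}, Ann. of Math. \textbf{72} (1960), 458--520.

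\bibitem[GMRT]{GMRT} L.~Gennaioli, L.~Marinucci, F.~Rindler and H.~Turnbull, \emph{Normal and integral filling norms}, arXiv:2612.18885.

\bibitem[Gro]{Gro} M.~Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem[Har]{Har} J.~Harrison, \emph{Operator calculus and the exterior differential complex}, arXiv:1101.0979.

\bibitem[HP]{HP} J.~Harrison and H.~Pugh, \emph{Existence and soap film regularity of solutions to Plateau's problem}, Adv. Calc. Var. \textbf{9} (2016), 357--394.

\bibitem[LLNR]{LLNR} Y.~Liokumovich, B.~Lishak, A.~Nabutovsky and R.~Rotman, \emph{Filling metric spaces}, Duke Math. J. \textbf{171} (2022), 595--632.

\bibitem[Orn]{Orn} D.~Ornstein, \emph{A non-inequality for differential operators in the $L_1$ norm}, Arch. Rational Mech. Anal. \textbf{11} (1962), 40--49.

\bibitem[Ste]{Ste} E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

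\bibitem[Tak]{Tak} J.~Tak\'a\v c, \emph{Failure of Lang's flat chain conjecture and non-regularity of the prescribed Jacobian equation}, preprint, 2025.

\bibitem[Wh]{Wh} B.~White, \emph{The deformation theorem for flat chains}, Acta Math. \textbf{183} (1999), 255--271.

\bibitem[Whi]{Whi} H.~Whitney, \emph{Geometric integration theory}, Princeton University Press, 1957.

\bibitem[You]{You} R.~Young, \emph{Quantitative nonorientability of embedded cycles}, Duke Math. J. \textbf{167} (2018), 41--108.

\end{thebibliography}
\end{document}
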